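\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
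\newcommand{\cT}{\mathcal{T}}

\title[Minimum-Weight Codewords of Building Codes]{Minimum Distance and Minimum-Weight Codewords\\ of Coxeter and Building Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite building carries two families of linear codes, spanned by its residues and by its subapartments of a given rank. For a thin building and the binary field, both families reduce to Coxeter codes, whose distance was recently found by A.~Barg, Q.~R.~Gashi, and T.~Xu. We determine the dimension and the distance of both families over every field and for every regular finite building, which includes all thick ones, and we show that each codeword is a combination of generators no heavier than itself. We also classify the codewords of minimum weight in the thin and thick cases. For Coxeter codes, this answers a question of N.~Coble and A.~Barg.
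\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a finite Coxeter group with a set $S$ of $m$ Coxeter generators, and write $W_I$ for the subgroup generated by $I\subseteq S$. For $0\le r\le m$, the \emph{Coxeter code} $C_W(r)$ of Coble and Barg \cite{CB} is the binary code spanned by the indicators of the cosets $wW_I$ with $|I|=m-r$. The choice $W=\ZZ_2^m$ gives the Reed--Muller code $RM(r,m)$. Confirming a conjecture from \cite{CB}, Barg, Gashi, and Xu \cite[Thm.~1.1]{BGX} showed that
\begin{equation}\label{eq:BGX}
\dist(C_W(r))=d_r:=\min_{|I|=m-r}|W_I|.
\end{equation}
Two problems remained open. One is to find the dimension and distance when $W$ is replaced by a building \cite[Sec.~6]{BGX}. The other is to describe the codewords that attain \eqref{eq:BGX} \cite[Sec.~5]{CB}; for Reed--Muller codes these are the indicators of affine subspaces of dimension $m-r$ \cite[Ch.~13]{MS}.

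A \emph{building} of type $(W,S)$ is a set $\Delta$ of \emph{chambers} with a distance function $\delta:\Delta\times\Delta\to W$, subject to axioms recalled in Sec.~\ref{sec:prelim}. It is \emph{regular} if there are numbers $q_s$, $s\in S$, such that for each chamber $x$ exactly $q_s$ chambers $y$ satisfy $\delta(x,y)=s$. The \emph{thin} building is $\Delta=W$ with $\delta(x,y)=x^{-1}y$, and it has $q_s=1$ for all $s$. A building is \emph{thick} if there are always at least two such $y$, as in the building of complete flags of $\FF_q^{m+1}$ or that of any finite group of Lie type. Every finite thick building is regular. Put
\[
q_w=q_{s_1}\cdots q_{s_k}\quad\text{for a reduced word $s_1\cdots s_k$ of $w$},\qquad W_I(\bq)=\sum_{w\in W_I}q_w .
\]

A coset $wW_I$ has two analogues in $\Delta$. The \emph{$I$-residue} of a chamber $x$ is the set $[x]_I=\{y:\delta(x,y)\in W_I\}$, of size $W_I(\bq)$. An \emph{$I$-subapartment} is the image $\Sigma$ of an \emph{isometry} $\phi:W_I\to\Delta$, that is, of a map with $\delta(\phi(u),\phi(v))=u^{-1}v$. Its \emph{signed indicator} $\chi_\Sigma$, defined up to a global sign, equals $(-1)^{\ell(u)}$ at $\phi(u)$, where $\ell$ is the length function, and vanishes off $\Sigma$. In both cases $I$ is called the \emph{type} and $|I|$ the \emph{rank}. Over a field $\FF$, the \emph{residue code} and the \emph{subapartment code} of order $r$ are
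\begin{align*}
\sR_\Delta(r)&=\Span\{\one_R\mid R\text{ is a residue of rank }m-r\},\\
\sA_\Delta(r)&=\Span\{\chi_\Sigma\mid \Sigma\text{ is a subapartment of rank }m-r\}.
\end{align*}
We call the vectors $\one_R$ and $\chi_\Sigma$ \emph{generators}. The binary codes are due to Coble \cite[App.~B]{Coble}, and we follow their description in \cite[Sec.~6]{BGX}. Both equal $C_W(r)$ when $\Delta=W$ and $\FF=\FF_2$. Their dimensions are given in Proposition~\ref{prop:dual}, and our first main result gives their distances.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a finite regular building of type $(W,S)$, let $\FF$ be any field, and let $0\le r\le m$. Then
\[
\dist(\sR_\Delta(r))=\min_{|I|=m-r}W_I(\bq),\qquad \dist(\sA_\Delta(r))=d_r .
\]
Moreover, every codeword $f$ of either code is a linear combination of generators of that code whose weights are at most $\wt(f)$.
\end{theorem}

Eq.~\eqref{eq:BGX} is the thin binary case of the first assertion. The second assertion is stronger even in that case, since it identifies the subcode spanned by the words below any given weight (Corollary~\ref{cor:span}).

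Our second result describes the words of minimum weight. Let $S(w)$ be the set of letters in a reduced word of $w$. Call two subsets of $S$ \emph{separated} if they are disjoint and commute elementwise. Choose $J\subseteq S$ and nonidentity elements $g_1,\dots,g_p\in W$, $p\ge0$, such that $J,S(g_1),\dots,S(g_p)$ are pairwise separated; the $g_j$ need not be involutions. For a linear subspace $V\subseteq\FF_2^p$, let
\begin{equation}\label{eq:flat}
F=\{g^au\mid a\in V,\ u\in W_J\},\qquad\text{where } g^a=\prod_{j:\,a_j=1}g_j .
\end{equation}
We call the image of an isometry $\phi:F\to\Delta$ a \emph{flat of rank $|J|+\dim V$}. It has $2^{\dim V}|W_J|$ chambers. The flats of $W$ are the translates $wF$, and those of $\ZZ_2^m$ are its affine subspaces. If $V=\FF_2^p$, we say that the flat is \emph{split}, and we define its signed indicator to have the value $(-1)^{\wt(a)+\ell(u)}$ at $\phi(g^au)$.

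\begin{theorem}\label{thm:words}
In the setting of Theorem~\ref{thm:main}, the codewords of minimum weight are, up to nonzero scalars, exactly the following.
\begin{enumerate}
\item[\rm(a)] In $\sR_\Delta(r)$, if $\Delta$ is thick: the indicators of the smallest residues of rank $m-r$.
\item[\rm(b)] In $\sA_\Delta(r)$, if $\operatorname{char}\FF=2$, and in particular in $C_W(r)$: the indicators of the flats of rank $m-r$ and size $d_r$.
\item[\rm(c)] In $\sA_\Delta(r)$, if $\operatorname{char}\FF\ne2$: the signed indicators of the split flats of rank $m-r$ and size $d_r$.
\end{enumerate}
\end{theorem}

Apart from \eqref{eq:BGX}, some special cases were known. The code $\sA_\Delta(0)$ of a Chevalley group is the Steinberg code, whose distance $|W|$ was found by Smith and Yoshiara; see the accounts in \cite[Thm.~1.3]{MZ} and \cite[Sec.~II]{MCKF}. For $W=\ZZ_2^m$ and equal parameters $q_s$, the building is a Hamming space. The binary codes are then the Berman codes and their duals, whose parameters appear in \cite{NK}, and words of minimum weight over the reals are studied in \cite{VV,Val}.

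We borrow two ideas from \cite{BGX}: passing from a codeword to a \emph{shadow}, and mapping the shadow to $W_I$ by the parabolic Bruhat projection. These give the bound $|W_I|$, which suffices for subapartment codes but is far below $W_I(\bq)$. For residue codes we define a different shadow. By counting subapartments, we show that it branches at least $q_s$ ways in each direction $s\in I$ (Sec.~\ref{sec:shadows}), and we then show that these branching numbers multiply along reduced words (Sec.~\ref{sec:distance}). Theorem~\ref{thm:words} comes from the case of equality, which we analyze in Sec.~\ref{sec:words} by comparing the different shadows of one codeword.

\section{Preliminaries}\label{sec:prelim}
From now on, $\Delta$ is a finite regular building of type $(W,S)$, and $\FF^\Delta$ carries the form $\langle f,h\rangle=\sum_xf(x)h(x)$. We write $e$ for the identity of $W$, $\le$ for the Bruhat order, $M(s,t)$ for the order of $st$, and $D_R(w)=\{s\in S:ws<w\}$. We abbreviate $S\setminus I$, $I\setminus\{s\}$, and $I\cup\{s\}$ to $I^c$, $I-s$, and $I+s$. A product $uv$ is \emph{reduced} if $\ell(uv)=\ell(u)+\ell(v)$. Finally, $w\star s$ denotes the longer of $w$ and $ws$.

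We need the following facts about Coxeter groups; see \cite{BB} for the first three.
\begin{itemize}
\item[(C1)] The set $S(w)$ does not depend on the reduced word, and $w\in W_J$ if and only if $S(w)\subseteq J$.
\item[(C2)] The longest element $w_0^J$ of $W_J$ is its own inverse, and it is the only $w\in W_J$ with $D_R(w)=J$. For every $u\in W_J$, the product $u\cdot(u^{-1}w_0^J)$ is reduced.
\item[(C3)] Since $W$ is finite, $1/M(s_1,s_2)+1/M(s_2,s_3)+1/M(s_1,s_3)>1$ for any distinct $s_1,s_2,s_3\in S$.
\item[(C4)] (\cite[Lemma~4.3]{BGX} and its proof; see also \cite{BFL}.) The set $\{u\in W_I:u\le w\}$ has a greatest element $\beta_I(w)$. If deleting the letters outside $I$ from a reduced word of $w$ leaves $t_1\cdots t_k$, then $\beta_I(w)=(\cdots(e\star t_1)\cdots)\star t_k$.
\end{itemize}
It is immediate from (C4) that $S(\beta_I(w))=S(w)\cap I$, that $\beta_H\circ\beta_I=\beta_H$ for $H\subseteq I$, and that for a reduced product $uv$,
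\begin{equation}\label{eq:beta}
\beta_I(uv)\in\beta_I(u)W_{I\cap S(v)},\qquad \beta_I(uv)=\beta_I(u)\star s\quad\text{if }I\cap S(v)=\{s\}.
\end{equation}

The axioms of a building \cite[Def.~5.1]{AB} are as follows. The set $\Delta$ is nonempty, and $\delta(x,y)=e$ if and only if $x=y$. If $\delta(x,y)=w$ and $s\in S$, then every $x'$ with $\delta(x',x)=s$ has $\delta(x',y)\in\{w,sw\}$; the value $sw$ occurs for some such $x'$, and it occurs for all of them when $sw>w$. We use these standard consequences \cite[Ch.~4--5]{AB}.
\begin{itemize}
\item[(B1)] We have $\delta(y,x)=\delta(x,y)^{-1}$. Let $uv$ be a reduced product. If $\delta(x,y)=u$ and $\delta(y,z)=v$, then $\delta(x,z)=uv$. Conversely, if $\delta(x,z)=uv$, there is exactly one such $y$, and we say that it lies \emph{between} $x$ and $z$. In particular, exactly $q_w$ chambers $z$ satisfy $\delta(x,z)=w$.
\item[(B2)] The $J$-residues partition $\Delta$. If $x'\in[x]_J$ and $y'\in[y]_J$, then $\delta(x',y')\in W_J\,\delta(x,y)\,W_J$.
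\item[(B3)] For a chamber $x$ and a residue $R$, there is a unique chamber $z\in R$ minimizing $\ell(\delta(x,z))$, called the \emph{gate} of $R$ from $x$. For all $y\in R$ we have $\delta(x,y)=\delta(x,z)\delta(z,y)$, and this product is reduced.
\item[(B4)] A subapartment contains every chamber lying between two of its chambers. A nonempty intersection of a $K$-subapartment with a $J$-residue is a $(J\cap K)$-subapartment.
\item[(B5)] If $\delta(x,y)=w_0^J$, then exactly one $J$-subapartment contains both $x$ and $y$.
\end{itemize}

It is useful to allow more general sets of types. An \emph{upper family} is a collection $\cF$ of subsets of $S$ that is closed under taking supersets. Let $\sR(\cF)$ and $\sA(\cF)$ be the spans of the vectors $\one_R$ and $\chi_\Sigma$, respectively, whose types lie in $\cF$. By (B2) and (B4), a generator of type $I$ is a signed sum of generators of any given type $H\subseteq I$, with disjoint supports. The codes of order $r$ therefore correspond to $\cF_r=\{I:|I|\ge m-r\}$. The collection
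\[
\cF^*=\{I^c: I\notin\cF\}
\]
is again an upper family, and we have $\cF^{**}=\cF$ and $\cF_r^*=\cF_{m-r-1}$.

The next proposition extends the duality theorem and the descent bases of \cite[Sec.~3]{CB}. Its proof uses the ordering of chambers that underlies the Solomon--Tits theorem and Bj\"orner's shelling of a building \cite{Bj}.

\begin{proposition}\label{prop:dual}
For every upper family $\cF$ we have $\sR(\cF)^\perp=\sA(\cF^*)$, and
\[
\dim\sR(\cF)=\sum_{w:\,D_R(w)^c\in\cF}q_w,\qquad \dim\sA(\cF)=\sum_{w:\,D_R(w)\in\cF}q_w .
\]
In particular, $\dim\sR_\Delta(r)=\sum_{|D_R(w)|\le r}q_w$ and $\dim\sA_\Delta(r)=\sum_{|D_R(w)|\ge m-r}q_w$.
\end{proposition}

\begin{proof}
Let $I\in\cF$ and $K\in\cF^*$. Since $K^c\notin\cF$, there is some $s\in I\cap K$. A $K$-subapartment splits into pairs of chambers at distance $s$. The two chambers of a pair carry opposite signs, and an $I$-residue contains both or neither. Hence $\sR(\cF)\perp\sA(\cF^*)$.

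Fix a chamber $o$ and put $D(x)=D_R(\delta(o,x))$. If $z$ is the gate of $[x]_J$ from $o$, then (B3) gives $D_R(\delta(z,x))=D(x)\cap J$. For $J=D(x)^c$ this means that $z=x$, so $x$ is the unique chamber of $R_x:=[x]_{D(x)^c}$ nearest to $o$. For $J=D(x)$ it means that $\delta(z,x)=w_0^J$. By (B5), $z$ and $x$ then lie in a $D(x)$-subapartment $\Sigma_x$, and by (B3), $x$ is the unique chamber of $\Sigma_x$ farthest from $o$.

If the chambers are ordered by $\ell(\delta(o,x))$, the systems $(\one_{R_x})_x$ and $(\chi_{\Sigma_x})_x$ are thus triangular with nonzero diagonal. It follows that
\[
\dim\sR(\cF)\ge|\{x:D(x)^c\in\cF\}|,\qquad \dim\sA(\cF^*)\ge|\{x:D(x)\in\cF^*\}| .
\]
The right-hand sides add up to $|\Delta|$, so orthogonality forces equality in both bounds and proves the duality. The dimension formulas follow from (B1) and $\cF^{**}=\cF$.
\end{proof}

\section{Shadows of codewords}\label{sec:shadows}
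A shadow records the residues in which a vector fails a parity check. The aim of this section is Proposition~\ref{prop:branch}, which says that such residues are never isolated in a minimal shadow. The letter $\sX$ stands for either $\sR$ or $\sA$.

\begin{definition}
For $f\in\FF^\Delta$ and $I\subseteq S$, the \emph{$I$-shadows} of $f$ are the following sets of $I^c$-residues:
\begin{align*}
Z^{\sA}_I(f)&=\{Q:\langle f,\one_Q\rangle\ne0\},\\
Z^{\sR}_I(f)&=\{Q:\langle f,\chi_\Sigma\rangle\ne0\text{ for some $I^c$-subapartment }\Sigma\subseteq Q\}.
\end{align*}
We put $\cT^{\sX}(f)=\{I:Z^{\sX}_I(f)\ne\varnothing\}$. For $s\in I$, two distinct $I^c$-residues are \emph{$s$-neighbors} if they lie in the same $(I^c+s)$-residue.
\end{definition}

In the thin binary case, $Z_I^{\sA}(f)$ is the support of the shadow projection of \cite[Sec.~3]{BGX}. In general, the members of a shadow are disjoint and each meets $\supp(f)$, so
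\begin{equation}\label{eq:weight}
\wt(f)\ge|Z^{\sX}_I(f)| .
\end{equation}

\begin{lemma}\label{lem:types}
The collection $\cT^{\sX}(f)$ is an upper family, and it is nonempty if $f\ne0$. For any upper family $\cF$, we have $f\in\sX(\cF)$ if and only if $\cT^{\sX}(f)\subseteq\cF$.
\end{lemma}

\begin{proof}
If $I\subseteq H$, a generator of type $I^c$ is a signed sum of generators of type $H^c$, so $I\in\cT^{\sX}(f)$ implies $H\in\cT^{\sX}(f)$. Generators of type $\varnothing$ are supported on single chambers, so $S\in\cT^{\sX}(f)$ if $f\neq0$. The last claim restates the equalities $\sR(\cF)=\sA(\cF^*)^\perp$ and $\sA(\cF)=\sR(\cF^*)^\perp$ of Proposition~\ref{prop:dual}.
\end{proof}

\begin{lemma}[Counting extensions]\label{lem:count}
Let $K\subseteq L\subseteq S$, let $\Sigma$ be a $K$-subapartment, and let $\cE$ be the set of $L$-subapartments containing $\Sigma$. Then $\cE\ne\varnothing$. If $x\in\Sigma$, $\delta(x,y)=w\in W_L$, and the product $w_0^Kw$ is reduced, then at most $|\cE|/q_w$ members of $\cE$ contain $y$.
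\end{lemma}

\begin{proof}
Fix $x\in\Sigma$, put $v=w_0^Kw_0^L$, and let $x'\in\Sigma$ satisfy $\delta(x',x)=w_0^K$. Each member of $\cE$ contains exactly one chamber $z$ with $\delta(x,z)=v$. Conversely, let $z$ be any chamber with $\delta(x,z)=v$. By (C2) and (B1), we have $\delta(x',z)=w_0^L$, and $x$ lies between $x'$ and $z$. By (B5) and (B4), a unique $L$-subapartment $\Sigma'$ contains $x'$ and $z$, and it also contains $x$. The $K$-subapartment $\Sigma'\cap[x]_K$ contains $x'$ and $x$, so it equals $\Sigma$ by (B5). Thus $\cE$ is in bijection with the set of these chambers $z$, and $|\cE|=q_v$.

Applying (C2) to $w_0^Kw\in W_L$ gives
\[
\ell(w^{-1}v)=\ell(w_0^L)-\ell(w_0^K)-\ell(w)=\ell(v)-\ell(w),
\]
so $q_v=q_wq_{w^{-1}v}$. If a member of $\cE$ contains $y$, then its chamber $z$ satisfies $\delta(y,z)=w^{-1}v$, because $x,y,z$ lie in the image of one isometry. This leaves at most $q_{w^{-1}v}=|\cE|/q_w$ choices for $z$.
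\end{proof}

\begin{proposition}[Branching]\label{prop:branch}
Let $I$ be an inclusion-minimal member of $\cT^{\sX}(f)$, let $Z=Z^{\sX}_I(f)$, and let $s\in I$. The number of $s$-neighbors in $Z$ of any $Q\in Z$ is at least $1$ if $\sX=\sA$, and at least $q_s$ if $\sX=\sR$.
\end{proposition}

\begin{proof}
Put $K=I^c$ and $L=K+s$, and let $T$ be the $L$-residue containing $Q$. Since $I$ is minimal, the $(I-s)$-shadow of $f$ is empty. If $\sX=\sA$, then $f$ sums to zero over $T$ but not over $Q$, so it has nonzero sum over another $K$-residue in $T$.

Now let $\sX=\sR$. Choose a $K$-subapartment $\Sigma\subseteq Q$ with $\langle f,\chi_\Sigma\rangle\ne0$, and let $\cE$ be as in Lemma~\ref{lem:count}. For every $\Sigma'\in\cE$ we have $\Sigma'\cap Q=\Sigma$ and
\[
0=\langle f,\chi_{\Sigma'}\rangle=\sum_{Q'}\pm\langle f,\chi_{\Sigma'\cap Q'}\rangle,
\]
where $Q'$ runs over the $K$-residues that meet $\Sigma'$. The term with $Q'=Q$ is nonzero, and hence so is some other term. Thus every member of $\cE$ meets an $s$-neighbor of $Q$ that belongs to $Z$. It now suffices to show that a fixed $s$-neighbor $Q'$ of $Q$ meets at most $|\cE|/q_s$ members of $\cE$.

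We may assume that $Q'$ meets some $\Sigma_1\in\cE$. Choose $x\in\Sigma$ and $z\in Q'$ with $\ell(\delta(x,z))$ as small as possible. Then $z\ne x$ is the gate of $Q'$ from $x$. Let $t\in L$ be the first letter of a reduced word of $\delta(x,z)$, and let $y$ be the chamber between $x$ and $z$ with $\delta(x,y)=t$. By (B3) and (B4), every member of $\cE$ that meets $Q'$ contains $z$, and therefore contains $y$. If $t$ were in $K$, then $y$ would lie in $\Sigma_1\cap Q=\Sigma$ and would be closer to $z$ than $x$ is. Hence $t=s$. The product $w_0^Ks$ is reduced, so Lemma~\ref{lem:count} gives the required bound.
\end{proof}

\begin{remark}
The case $\sX=\sR$ is a connectivity property of buildings, in the spirit of the results on Cohen--Macaulay connectivity in \cite{Bac,Bj}. Averaging over apartments is also the method by which Gromov and Lubotzky--Meshulam--Mozes bound the coboundary expansion of buildings; see \cite{LMM}.
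\end{remark}

\section{Minimum distance of building codes}\label{sec:distance}
We now turn the local bound of Proposition~\ref{prop:branch} into a bound on the size of a shadow, from which Theorem~\ref{thm:main} will follow. For $I\subseteq S$ and $x\in\Delta$, define
\[
\rho_{I,x}:\Delta\to W_I,\qquad y\mapsto\beta_I(\delta(x,y)).
\]
This is the building version of the rank-selected retraction of \cite[Lemma~4.4]{BGX}. Part (b) below is what allows us to count the members of a shadow in each of its fibers.

\begin{lemma}\label{lem:rho}
Let $\rho=\rho_{I,x}$.
\begin{enumerate}
\item[\rm(a)] For $N\subseteq S$, the map $\rho$ sends each $N$-residue into one left coset of $W_{I\cap N}$. In particular, it takes a constant value $\rho(Q)$ on each $I^c$-residue $Q$.
\item[\rm(b)] Let $s\in I$. If $\rho(Q)=u$ and $us>u$, then $\rho(Q')=us$ for every $s$-neighbor $Q'$ of $Q$.
\end{enumerate}
\end{lemma}

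\begin{proof}
If $z$ is the gate from $x$ of an $N$-residue, then (B3) and \eqref{eq:beta} show that this residue is mapped into $\rho(z)W_{I\cap N}$. This proves (a).

For (b), let $T$ be the $(I^c+s)$-residue containing $Q$, and let $z$ be its gate from $x$. Every $y\in T\setminus[z]_{I^c}$ has $I\cap S(\delta(z,y))=\{s\}$, so $\rho(y)=\rho(z)\star s$ by \eqref{eq:beta}. This element has $s$ as a right descent, whereas $u$ does not. Hence $Q=[z]_{I^c}$ and $\rho(z)=u$, and $\rho$ equals $u\star s=us$ on the rest of $T$.
\end{proof}

\begin{proposition}[Shadow size]\label{prop:size}
Let $I$ be a minimal member of $\cT^{\sX}(f)$, let $Z=Z_I^{\sX}(f)$, and let $x$ be a chamber in some member of $Z$. For $u\in W_I$, put $Z_u=\{Q\in Z:\rho_{I,x}(Q)=u\}$. Then $|Z_u|\ge q_u$ if $\sX=\sR$, and $|Z_u|\ge1$ if $\sX=\sA$. Consequently, $|Z|\ge W_I(\bq)$ and $|Z|\ge|W_I|$, respectively.
\end{proposition}

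\begin{proof}
Put $c_s=q_s$ if $\sX=\sR$, and $c_s=1$ if $\sX=\sA$. Let $u\in W_I$ and $s\in I$ satisfy $us>u$. By Proposition~\ref{prop:branch} and Lemma~\ref{lem:rho}(b), each member of $Z_u$ has at least $c_s$ $s$-neighbors in $Z_{us}$. The same lemma shows that two members of $Z_u$ are never $s$-neighbors. They thus lie in different $(I^c+s)$-residues and have no $s$-neighbor in common. It follows that
\[
|Z_{us}|\ge c_s|Z_u| .
\]
Since $[x]_{I^c}\in Z_e$, induction on $\ell(u)$ gives the bounds on $|Z_u|$, and summing over $u$ gives the bounds on $|Z|$.
\end{proof}

We can now prove a form of Theorem~\ref{thm:main} for arbitrary upper families.

\begin{theorem}\label{thm:family}
Let $\cF$ be a nonempty upper family. Every $f\in\sX(\cF)$ is a linear combination of generators with types in $\cF$ and weights at most $\wt(f)$. In particular,
\[
\dist(\sR(\cF))=\min_{I\in\cF}W_I(\bq),\qquad\dist(\sA(\cF))=\min_{I\in\cF}|W_I| .
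\]
\end{theorem}

\begin{proof}
Let $f\ne0$ and $\cT=\cT^{\sX}(f)$. Lemma~\ref{lem:types} gives both $\cT\subseteq\cF$ and $f\in\sX(\cT)$. The code $\sX(\cT)$ is spanned by the generators whose types are minimal in $\cT$. If $I$ is such a type, then the weight of a generator of type $I$ is at most $|Z_I^{\sX}(f)|$ by Proposition~\ref{prop:size}, and hence at most $\wt(f)$ by \eqref{eq:weight}. The distance formulas follow because generators are nonzero codewords.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:family} to $\cF_r$, and split each generator of rank greater than $m-r$ into lighter generators of rank $m-r$.
\end{proof}

\begin{corollary}\label{cor:span}
For every $d\ge0$, the codewords of $C_W(r)$ of weight at most $d$ span a subcode of dimension
\[
\bigl|\{w\in W: D_R(w)\supseteq I\text{ for some $I$ with $|I|=m-r$ and $|W_I|\le d$}\}\bigr| .
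\]
In particular, $C_W(r)$ is spanned by its words of minimum weight if and only if all the groups $W_I$ with $|I|=m-r$ have the same order.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the subcode is $\sA(\cF)$, where $\cF$ consists of the supersets of the sets $I$ in the statement. Its dimension is given by Proposition~\ref{prop:dual}. The last claim follows since $D_R(w_0^I)=I$ for every $I$.
\end{proof}

\section{Minimum-weight codewords of building codes}\label{sec:words}
This section is devoted to Theorem~\ref{thm:words}. Put $n=m-r$, let $f$ be a codeword of minimum weight in $\sX_\Delta(r)$, and let $\Omega=\supp(f)$. Denote by $\cB$ the set of minimal members of $\cT^{\sX}(f)$.

\begin{lemma}\label{lem:equality}
Let $I\in\cB$. Then $|I|=n$, and $x\mapsto[x]_{I^c}$ is a bijection from $\Omega$ onto $Z_I^{\sX}(f)$. For every $x\in\Omega$, all the bounds on $|Z_u|$ in Proposition~\ref{prop:size} are equalities.
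\end{lemma}

\begin{proof}
We have $|I|\ge n$ by Lemma~\ref{lem:types}. If $\omega$ is the weight of a generator of type $I$, then
\[
|\Omega|\ge|Z_I^{\sX}(f)|\ge\omega\ge\dist(\sX_\Delta(r))=|\Omega| ,
\]
so equality holds throughout. The first equality gives the bijection, and the second gives the claim about $Z_u$. The third forces $|I|=n$, since the weight of a generator increases strictly with its type.
\end{proof}

\subsection{Residue codes}
Here a second use of Lemma~\ref{lem:count} is enough.

\begin{proof}[Proof of Theorem~\ref{thm:words}(a)]
The listed vectors have minimum weight by Theorem~\ref{thm:main}. For the converse, fix $I\in\cB$, let $x\in\Omega$ and $s\in I$, and put $L=I^c+s$. Let $Y$ be the set of chambers of $\Omega\cap[x]_L$ other than $x$. By Lemma~\ref{lem:equality}, they lie in distinct members of the shadow, all of which are $s$-neighbors of $[x]_{I^c}$. Hence $s\in S(\delta(x,y))$ for all $y\in Y$, and Lemma~\ref{lem:rho}(b) gives $|Y|\le|Z_s|=q_s$.

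Since $I$ is minimal, $f$ is orthogonal to the signed indicator of every $L$-subapartment. Every $L$-subapartment through $x$ must therefore meet $Y$. Lemma~\ref{lem:count}, with $K=\varnothing$ and $\Sigma=\{x\}$, now yields
\[
1\le\sum_{y\in Y}\frac1{q_{\delta(x,y)}}\le\frac{|Y|}{q_s}\le1 .
\]
Thus $|Y|=q_s$, and $q_{\delta(x,y)}=q_s$ for all $y\in Y$. As $q_t\ge2$ for all $t$, the latter forces $\delta(x,y)=s$, so $[x]_{\{s\}}\subseteq\Omega$.

This holds for all $x\in\Omega$ and $s\in I$, so $\Omega$ contains $[x]_I$, and the two sets are equal because they have the same size. Finally, the codeword $f-f(x)\one_\Omega$ is lighter than $f$, so it is zero.
\end{proof}

\subsection{Subapartment codes and Coxeter codes}
For the rest of the proof, $\sX=\sA$. We begin by checking that flats give codewords.

\begin{lemma}\label{lem:flat}
The code $\sA_\Delta(r)$ contains the signed indicator of every split flat of rank $n$. If $\operatorname{char}\FF=2$, it contains the indicator of every flat of rank $n$.
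\end{lemma}

\begin{proof}
Use the notation of \eqref{eq:flat}. By Lemma~\ref{lem:types}, we must show that the vector sums to zero over each $H^c$-residue with $|H|<n$. It suffices to find a fixed-point-free involution of $F$ that keeps each element in its left coset of $W_{H^c}$ and, in the split case, reverses signs.

If there is some $s\in J\setminus H$, take $g^au\mapsto g^aus$. Otherwise $|H\setminus J|<\dim V$, so fewer than $\dim V$ of the sets $S(g_j)$ meet $H$. There is then a nonzero $b\in V$ such that $g_j\in W_{H^c}$ whenever $b_j=1$, and in the split case $b$ may be taken of weight one. The map $g^au\mapsto g^{a+b}u$ has the required properties.
\end{proof}

We return to the codeword $f$. Say that two chambers $x,y$ \emph{agree on} $H\subseteq S$ if $S(\delta(x,y))\cap H=\varnothing$, that is, if they lie in the same $H^c$-residue. This is an equivalence relation, and we call its classes in $\Omega$ the \emph{$H$-classes}. Two chambers agree on $H$ if and only if they agree on each element of $H$.

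\begin{lemma}\label{lem:classes}
Let $H\subseteq S$.
\begin{enumerate}
\item[\rm(a)] If $|H|<n$, then $f$ sums to zero over each $H$-class.
\item[\rm(b)] If $|H|=n$ and some $H$-class is a singleton, then $H\in\cB$.
\item[\rm(c)] If $H\subseteq I\in\cB$ and $x\in\Omega$, then $\rho_{I,x}$ restricts to a bijection $\Omega\to W_I$ that takes the $H$-classes onto the left cosets of $W_{I\setminus H}$. In particular, every $H$-class has $|W_{I\setminus H}|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
All members of $\cT^{\sA}(f)$ have at least $n$ elements, which gives (a) and (b). In (c), the map is a bijection by Lemma~\ref{lem:equality}. Since $S(\rho_{I,x}(y))=S(\delta(x,y))\cap I$, it takes the $H$-class of $x$ onto $W_{I\setminus H}$. As $x\in\Omega$ is arbitrary, all $H$-classes have $|W_{I\setminus H}|$ elements. Each of them is mapped into a coset of $W_{I\setminus H}$ by Lemma~\ref{lem:rho}(a), and hence onto that coset.
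\end{proof}

Fix $I\in\cB$ and $x\in\Omega$, and label $\Omega=\{x_u:u\in W_I\}$ so that $\rho_{I,x}(x_u)=u$. For $s\in I$, the $(I-s)$-classes are the pairs $\{x_u,x_{us}\}$, so Lemma~\ref{lem:classes}(a) gives
\begin{equation}\label{eq:signs}
f(x_u)=(-1)^{\ell(u)}f(x),\qquad u\in W_I .
\end{equation}
It remains to find the distances between the chambers $x_u$. These are governed by the sets
\[
E_s=\{s\}\cup\{t\in I^c: I-s+t\in\cB\},\qquad s\in I .
\]

\begin{lemma}[Exchange]\label{lem:exchange}
Let $s\in I$ and $u\in W_I$.
\begin{enumerate}
\item[\rm(a)] We have $S(\delta(x_u,x_{us}))=E_s$.
\item[\rm(b)] If $t\in E_s$ and $s'\in I-s$, then $M(t,s')=M(s,s')$.
\item[\rm(c)] If $s$ fails to commute with some $s'\in I$, then $E_s=\{s\}$.
\item[\rm(d)] If $s'\in I-s$ and $t\in E_s\cap E_{s'}$, then $x_u$ and $x_{uss'}$ agree on $t$, and $\operatorname{char}\FF=2$.
\end{enumerate}
\end{lemma}

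\begin{proof}
(a) The chambers $x_u$ and $x_{us}$ agree on $I-s$ but not on $s$. Let $t\in I^c$. If they disagree on $t$, then $\{x_u\}$ is an $(I-s+t)$-class, so $t\in E_s$ by Lemma~\ref{lem:classes}(b). Conversely, if $t\in E_s$, then all $(I-s+t)$-classes are singletons by Lemma~\ref{lem:classes}(c), so the two chambers disagree on $t$.

(b) The set $H=I-s-s'$ lies in both $I$ and $I-s+t$. By Lemma~\ref{lem:classes}(c), the size of an $H$-class is therefore equal to both $2M(s,s')$ and $2M(t,s')$.

(c) Suppose that $t\in E_s-s$, and put $I'=I-s+t$. By (b) and (C3), we have $M(s,s')=M(s',t)=3$ and $M(s,t)=2$. We identify $W_{\{s,s',t\}}$ with the symmetric group on $\{1,2,3,4\}$, with $s=(12)$, $s'=(23)$, and $t=(34)$. Let $Y$ be the $(I-s-s')$-class of $x$, which has six elements, and for $y\in Y$ let $\gamma_y$ be the permutation $\rho_{\{s,s',t\},x}(y)$. Let $G$ be the simple graph formed by the edges $\{\gamma_y(1),\gamma_y(2)\}$, $y\in Y$. We claim that $G$ is a triangle.

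Since $\rho_{I,x}$ maps $Y$ bijectively onto $W_{\{s,s'\}}$, the elements
\[
\beta_{\{s,s'\}}(\gamma_y)=\beta_{\{s,s'\}}(\rho_{I,x}(y))=\rho_{I,x}(y),\qquad y\in Y,
\]
are distinct. The map $\beta_{\{s,s'\}}$ is constant on left cosets of $W_{\{t\}}$, so the six ordered pairs $(\gamma_y(1),\gamma_y(2))$ are distinct. For $y\in Y$, the other element $y'$ of its $(I-s)$-class lies in $Y$ and agrees with $y$ on $s'$. Lemma~\ref{lem:rho}(a) gives $\gamma_{y'}\in\gamma_yW_{\{s,t\}}$, so $y$ and $y'$ yield the same edge. Thus $G$ has three edges, each occurring in both orders. Likewise, the other element $y''$ of the $(I-s')$-class of $y$ lies in $Y$ and agrees with $y$ on $s$. Hence $\gamma_{y''}\in\gamma_yW_{\{s',t\}}$, so $\gamma_{y''}(1)=\gamma_y(1)$. Every vertex of $G$ therefore has degree at least two, which proves the claim.

The same argument applies with $(I',t,s)$ in place of $(I,s,t)$ and the positions $4,3$ in place of $1,2$. It shows that the edges $\{\gamma_y(4),\gamma_y(3)\}$ also form a triangle. But these are the complements of the edges of $G$, so all three contain the one vertex outside $G$. This is a contradiction.

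(d) We have $t\notin I$, so $s$ and $s'$ commute by (c). Let $H=I-s-s'+t$. Applying Lemma~\ref{lem:classes}(c) to $I-s+t$ shows that the $H$-class of $x_u$ has two elements. It lies in the $(I-s-s')$-class $\{x_u,x_{us},x_{us'},x_{uss'}\}$, and by (a) it contains neither $x_{us}$ nor $x_{us'}$. Hence it equals $\{x_u,x_{uss'}\}$. By Lemma~\ref{lem:classes}(a) and \eqref{eq:signs}, we get $2f(x_u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}(b),(c)]
The listed vectors are codewords of minimum weight by Lemma~\ref{lem:flat} and Theorem~\ref{thm:main}. We show that $f$ is a multiple of one of them.

Let $I_0$ consist of the elements of $I$ that commute with all of $I$, and let $J=I\setminus I_0$. Then $W_I=W_{I_0}\times W_J$. We identify $W_{I_0}$ with $U=\FF_2^{I_0}$ and write the chambers of $\Omega$ as $x_{a,u}$, with $a\in U$ and $u\in W_J$. Put $L=\bigcup_{s\in I_0}E_s$. This set is disjoint from $J$, and it commutes with $J$ by Lemma~\ref{lem:exchange}(b). By parts (a) and (c) of that lemma, $\Omega$ lies in a single $(J\cup L)$-residue.

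For $t\in L$, define a nonzero linear form on $U$ by
\[
\lambda_t(a)=\sum_{s\in I_0:\ t\in E_s}a_s .
\]
The forms $\lambda_s$ with $s\in I_0$ are the coordinate forms. We claim that
\begin{equation}\label{eq:agree}
\begin{aligned}
x_{a,u}\text{ and }x_{b,v}\text{ agree on }J&\iff u=v,\\
x_{a,u}\text{ and }x_{b,v}\text{ agree on }t\in L&\iff\lambda_t(a)=\lambda_t(b).
\end{aligned}
\end{equation}
The first line follows from Lemma~\ref{lem:classes}(c). For the second, the subgroup $\ker\lambda_t\times W_J$ of index two in $W_I$ is generated by the elements $s\in I$ with $t\notin E_s$ and the products $ss'$ with $t\in E_s\cap E_{s'}$. By Lemma~\ref{lem:exchange}(a),(d), multiplying a label on the right by one of these elements preserves the $\{t\}$-class. Each of the two cosets of this subgroup therefore labels chambers of a single $\{t\}$-class. These two classes differ by Lemma~\ref{lem:exchange}(a), since $t\in E_s$ for some $s$. This proves \eqref{eq:agree}.

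Next, let $t,t'\in L$ satisfy $\lambda_t\ne\lambda_{t'}$. Distinct nonzero forms over $\FF_2$ are independent, so there is a set $B\subseteq L$ that contains $t,t'$ and indexes a basis of the dual space of $U$. We have $|B\cup J|=n$, and the $(B\cup J)$-classes are singletons by \eqref{eq:agree}, so $B\cup J\in\cB$. For $H=(B\cup J)-t-t'$, an $H$-class has $4$ elements by \eqref{eq:agree}, and it has $2M(t,t')$ elements by Lemma~\ref{lem:classes}(c). Hence $t$ and $t'$ commute.

Let $\mu_1,\dots,\mu_p$ be the distinct forms among the $\lambda_t$, and let $L_j=\{t\in L:\lambda_t=\mu_j\}$. We have shown that $J,L_1,\dots,L_p$ are pairwise separated, so all distances within $\Omega$ lie in
\[
W_{J\cup L}=W_J\times W_{L_1}\times\dots\times W_{L_p}.
\]
Let $H$ be one of $J,L_1,\dots,L_p$. Two chambers of $\Omega$ that agree on $H$ lie in the same residue of type $(J\cup L)\setminus H$. By (B2), the $W_H$-component of $\delta(y,z)$, for $y,z\in\Omega$, thus depends only on the $H$-classes of $y$ and $z$.

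For $H=L_j$, this and \eqref{eq:agree} show that the component of $\delta(x_{a,u},x_{b,v})$ depends only on the pair $(\mu_j(a),\mu_j(b))$, and that it is trivial exactly when the two entries are equal. Let $g_j\ne e$ be its value at $(0,1)$. By (B1), its value at $(1,0)$ is $g_j^{-1}$. For $H=J$, the component is that of $\delta(x_{0,u},x_{0,v})$. Lemma~\ref{lem:exchange}(a),(c) gives $\delta(x_{0,w},x_{0,ws})=s$ for all $w\in W_J$ and $s\in J$, and applying (B1) along a reduced word of $u^{-1}v$ gives $\delta(x_{0,u},x_{0,v})=u^{-1}v$. With $\mu=(\mu_1,\dots,\mu_p)$, we conclude that
\[
\delta(x_{a,u},x_{b,v})=\bigl(g^{\mu(a)}u\bigr)^{-1}\bigl(g^{\mu(b)}v\bigr).
\]
The map $\mu:U\to\FF_2^p$ is injective, since its components include the coordinate forms. Hence $\Omega$ is a flat with $V=\mu(U)$, of rank $|J|+|I_0|=n$ and size $d_r$.

If $\operatorname{char}\FF=2$, then $f$ is constant on $\Omega$ by \eqref{eq:signs}, which proves (b). Otherwise, the sets $E_s$ are pairwise disjoint by Lemma~\ref{lem:exchange}(d), so $\mu_1,\dots,\mu_p$ are exactly the coordinate forms. The flat is then split, and \eqref{eq:signs} says that $f$ is $f(x)$ times its signed indicator. This proves (c).
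\end{proof}

\subsection{Examples}
Let $W$ be the symmetric group on five letters, with $s_i=(i,i+1)$. The code $C_W(2)$ has parameters $[120,93,4]$. The set $S$ does not contain three pairwise separated nonempty subsets. By the proof above, applied with $x=e$, the words of weight four through $e$ are therefore supported on the sets $\{e,g,h,gh\}$ with $g,h\ne e$ and $S(g),S(h)$ separated. Table~\ref{tab:words} lists the possibilities.

\begin{table}[ht]
\begin{tabular}{c|ccccc}
$S(g)$&$\{s_1\}$&$\{s_1\}$&$\{s_2\}$&$\{s_1,s_2\}$&$\{s_1\}$\\
$S(h)$&$\{s_3\}$&$\{s_4\}$&$\{s_4\}$&$\{s_4\}$&$\{s_3,s_4\}$\\ \hline
number of words&1&1&1&3&3
\end{tabular}
\medskip
\caption{Words of weight four in $C_W(2)$ whose support contains $e$.}\label{tab:words}
\end{table}

There are thus $120\cdot9/4=270$ words of minimum weight, of which only $90$ are indicators of standard cosets. One of the others has support $\{12345,\,23145,\,12354,\,23154\}$ in one-line notation, and this set is not a coset of any subgroup. By Corollary~\ref{cor:span}, the $270$ words span a subcode of dimension $70$.

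For a thick example, let $\Delta$ be the set of the $315$ complete flags of $\FF_2^4$, so that $m=3$ and $q_s=2$ for all $s$. A residue of rank two consists of the flags through a fixed subspace, and it has $21$, $9$, or $21$ elements according as that subspace has dimension $1$, $2$, or $3$. Over any field, $\sR_\Delta(1)$ is a $[315,63,9]$ code, and its dual $\sA_\Delta(1)$ is a $[315,252,4]$ code. Up to scalars, $\sR_\Delta(1)$ has exactly $35$ words of weight nine, one for each two-dimensional subspace.

\section{Concluding remarks}
For subapartment codes, regularity was used only to express the dimension through the numbers $q_w$. The statements about $\sA_\Delta(r)$ in Theorems~\ref{thm:main} and~\ref{thm:words} therefore hold for every finite building. In the thin case, multiplying the coordinate at $w$ by $(-1)^{\ell(w)}$ carries $\sA_W(r)$ onto $\sR_W(r)$, so Theorem~\ref{thm:words}(b),(c) also describes the minimum-weight words of thin residue codes.

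Two questions about residue codes remain for buildings that are neither thick nor thin. We have not determined the distance when such a building is irregular, and we have not classified the words of minimum weight when it is regular. It would also be useful to know whether the majority-logic decoder of \cite[Sec.~5]{BGX} has a counterpart that corrects errors in $\sR_\Delta(r)$ up to half the distance. The proof of Proposition~\ref{prop:branch} averages over parity checks that overlap, so it does not directly supply the disjoint votes that such a decoder needs.

\end{document}
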